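\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\ddr}{\mathrm{d}_\mathrm{dR}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\otheta}{\overline{\theta}}

\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\begin{document}
\title{Quasi-Hamiltonian forms via transgression along an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
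\begin{abstract}
We give a short proof of Safronov's theorem that the 2-shifted symplectic structure on $\B G$ transgresses to the equivariant Cartan three-form on $[G/G]$. We cut the circle open: on an interval the transgressed form is determined by its differential, so the integral never has to be evaluated. The same argument on a triangle gives the Lagrangian structures attached to surfaces with boundary, including fusion and the punctured torus.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\subsection{}

This paper gives a new proof of the main comparison theorem of Safronov \cite{Sa16}, which links quasi-Hamiltonian geometry \cite{AMM} with shifted symplectic geometry \cite{PTVV}.

Let $G$ be a reductive group and $q$ an invariant quadratic form on its Lie algebra. There are two ways to turn $q$ into a closed two-form of degree 1 on the adjoint quotient $[G/G]$. The first is to regard $q$ as a closed two-form of degree 2 on $\B G$ and transgress it to the loop stack $\Map(S^1_\B,\B G)\cong [G/G]$. The second is to write down the equivariant Cartan three-form
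\[\omega_0+u\omega_1=-\frac12(\theta+\otheta,-)+\frac{u}{12}(\theta,[\theta,\theta]),\]
which enters the definition of a group-valued moment map. According to \cite[Theorem 5.2]{Sa16}, the two agree.

The proof given there is simplicial. It constructs an explicit chain map from Cartan two-forms to \v{C}ech cochains and finds a cocycle for $q$ on the nerve of $G$. It then writes the evaluation map on 2-simplices, integrates using the Eilenberg--MacLane map, and matches the result with the image of $\omega_0+u\omega_1$. The statement is also discussed in \cite[Section 1.2.5]{Ca}; later accounts such as \cite{Sa17} and \cite{Ca18} refer back to these papers.

\subsection{Cutting the circle}

Our argument needs none of these formulas. Local systems on an interval form the stack $[G/(G\times G)]$. Transgression of $q$ along the interval is a primitive of $q(x_0)-q(x_1)$, up to the sign fixed by the orientation, where $x_0,x_1$ are the equivariant parameters at the two ends. But $[G/(G\times G)]\cong\B G$ has no cohomology in the degree of this primitive, so \emph{any} primitive is the right one. It remains to write one down and to put $x_0=x_1$.

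The only calculation with Maurer--Cartan forms is Lemma \ref{lm:edge}. It is the usual check that $\omega_0+u\omega_1$ is closed, carried out with two parameters in place of one. The only other input is the Cartan model, which is already needed to state the theorem. We use just its naturality, and we include a proof.

Several of the ideas have appeared before. Safronov remarks in \cite[Section 5.2]{Sa16} that the transgression could be read off from a self-homotopy of $[G/G]\to\B G$, but takes a different route. The description of $[G/G]$ as the self-intersection of the diagonal of $\B G$ is used in \cite{Sa17}, and presentations with one copy of $G$ for each vertex are used in \cite[Section 5]{CR}. The identity in Lemma \ref{lm:edge} is classical: it is the anomaly equation of the gauged Wess--Zumino term \cite{Wi}, and it belongs, together with Lemma \ref{lm:triangle}, to the theory of equivariant Bott--Shulman forms \cite{Je}, \cite{Me05}.

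The closest earlier argument known to us is due to Bozec, Calaque and Scherotzke \cite[Section 3.1.3]{BCS}. They compare two Calabi--Yau structures on $k[x^{\pm1}]$ by lifting a Hochschild cycle to the interval category, where it bounds the difference of the two endpoints. On moduli of objects their result concerns $\mathrm{GL}_n$ with the trace form. What we add is that in the Cartan model such a lift, together with the vanishing of one cohomology group of $\B G$, proves the whole theorem for every $G$ and $q$.

\subsection{Conventions}

We work over a field $k$ of characteristic zero. The group $G$ is reductive with Lie algebra $\fg$. We fix $q\in\Sym^2(\fg^*)^G$, possibly degenerate, and let $(-,-)$ be the symmetric bilinear form with $(x,x)=2q(x)$. Groups act on the right, and holonomies are multiplied in the order in which the paths are traversed. We use matrix notation, so the Maurer--Cartan forms at $a\in G$ are $\theta=a^{-1}\ddr a$ and $\otheta=a\theta a^{-1}$. They satisfy
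\[\ddr\theta=-\tfrac12[\theta,\theta],\qquad \ddr\otheta=\tfrac12[\otheta,\otheta].\]

\subsection{Structure of the paper}

Section 1 recalls transgression and the Cartan model. The main theorem is proved in Section 2. Section 3, which is not needed for the main theorem, extends the argument to surfaces and recovers the formulas of \cite[Section 5]{Sa16} for the disk, the pair of pants and the punctured torus.

\section{Closed forms on stacks}

\subsection{Transgression}
\label{sect:transgression}

For a derived stack $Y$, let $\cF(Y)$ be the complex of closed two-forms of \cite{PTVV}, graded so that a closed two-form of degree $n$ is a cocycle of degree $n+2$. The variable $u$ of \cite{Sa16} only records the weight, and we set it equal to 1. We use two standard properties. First, for a smooth affine scheme, $\cF$ is the truncated de Rham complex $\Omega^{\geq2}$. Second, $\cF$ takes colimits of stacks to limits of complexes (descent).

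Let $\cA(Y)$ be the space of closed two-forms of degree 2, i.e.\ the Dold--Kan space of $\cF(Y)[4]$. Its points are the 4-cocycles. A path from $\alpha$ to $\alpha'$ is a 3-cochain with differential $\alpha'-\alpha$. In particular, homotopy classes of loops are elements of $\mH^3\cF(Y)$, that is, classes of closed two-forms of degree 1.

For a finite cell complex $M$ let $\Loc_G(M)=\Map(M_\B,\B G)$ be the derived stack of local systems. Since $Y\times M_\B$ is the colimit over $M$ of the constant diagram $Y$, descent gives $\cA(Y\times M_\B)\simeq\Map(M,\cA(Y))$. So the pullback of a point $q\in\cA(\B G)$ along $\ev\colon\Loc_G(M)\times M_\B\to\B G$ is a map of spaces
\[t_M\colon M\longrightarrow\cA(\Loc_G(M)),\qquad m\mapsto\ev_m^*q.\]
It is natural in $M$, because $m\mapsto\ev_m$ is the unit of an adjunction. Equivalently, $t_M$ is a natural map of complexes
\begin{equation}
t_M\colon\Ch(M)\longrightarrow\cF(\Loc_G(M))[4],
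\label{eq:chains}
\end{equation}
where $\Ch(M)$ has the $n$-chains of $M$ in degree $-n$.

When $M$ is a closed oriented manifold, the transgression $p_*\ev^*q$ of \cite{PTVV} is obtained by pairing $\ev^*q$ with the fundamental class, so it equals $t_M([M])$. For the circle it is the class of the loop $t_{S^1}$.

\subsection{The Cartan model}

By a \textit{pair} $(X,K)$ we mean a smooth affine scheme $X$ with an action of a reductive group $K$. A morphism of pairs is a group homomorphism together with a map of schemes equivariant with respect to it. Put
\[\Car(X,K)=\bigoplus_{i+j\geq2}\big(\Omega^i(X)\otimes\Sym^j(\fk^*)\big)^K,\qquad \D=\ddr-\iota.\]
Elements are viewed as form-valued polynomials in $x\in\fk$, and $\iota$ is contraction with the vector field generated by $x$. The summand $(i,j)$ has degree $i+2j$ and weight $i+j$. Pullback of forms and substitution of variables make $\Car$ a strict contravariant functor on pairs.

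The next lemma is well known; see \cite{Bo} and \cite{Me05} for the method and \cite{Ye} for a version for derived schemes.

\begin{lm}
There is an equivalence $\Car(X,K)\simeq\cF([X/K])$ of functors on the category of pairs.
\label{lm:cartan}
\end{lm}
\begin{proof}
Let $K$ act diagonally on $P_n=X\times K^{n+1}$, by right translations on the group factors. Then $\pi\colon P_n\to P_n/K\cong X\times K^n$ is a $K$-torsor, and $P_\bullet/K$ is the nerve of the action groupoid. Pullback gives maps
\[\Car(X,K)\longrightarrow\Tot\Car(P_\bullet,K)\longleftarrow\Tot\Omega^{\geq2}(P_\bullet/K),\]
natural in $(X,K)$, and the last complex is $\cF([X/K])$ by descent. We claim that both maps are quasi-isomorphisms. The weight filtration is finite in each degree, so we may fix a weight $w$ and discard $\ddr$. Taking $K$-invariants is exact, so we may argue before taking invariants.

For the left map, the finite filtration by polynomial degree lets us discard $\iota$ as well. What is left is $\Omega^i(X)\to\Tot\Omega^i(P_\bullet)$, tensored with $\Sym^{w-i}(\fk^*)$. This is a quasi-isomorphism, since inserting the unit of $K$ as the first group coordinate is an extra degeneracy of $P_\bullet\to X$.

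For the right map, fix $n$ and write $P=P_n$. The claim is the exactness of
\[0\to\pi^*\Omega^w_{P/K}\to\Omega^w_P\xrightarrow{\iota}\Omega^{w-1}_P\otimes\fk^*\xrightarrow{\iota}\dots\xrightarrow{\iota}\cO_P\otimes\Sym^w(\fk^*)\to0\]
on the affine scheme $P$. This is the Koszul complex of the exact sequence of vector bundles $0\to\pi^*\Omega^1_{P/K}\to\Omega^1_P\to\cO_P\otimes\fk^*\to0$, so it is exact.
\end{proof}

In each weight this is the usual identification, which comes from writing the cotangent complex of $[X/K]$ as $\Omega^1_X\to\cO_X\otimes\fk^*$.

\subsubsection{Example}

The complex $\Car(\pt,G)$ consists of the spaces $\Sym^j(\fg^*)^G$, $j\geq2$, placed in degrees $2j$. Hence
\begin{equation}
\mH^n\cF(\B G)=0\quad\text{for }n<4,\qquad \mH^4\cF(\B G)=\Sym^2(\fg^*)^G.
\label{eq:BG}
\end{equation}
This is how $q$ is regarded as a point of $\cA(\B G)$.

\section{Symplectic structure on the adjoint quotient}

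\subsection{Graphs}

Let $\Gamma$ be a finite oriented graph with vertex set $V$ and edge set $E$. As $\Gamma$ is the homotopy coequalizer of $E\rightrightarrows V$, a local system on $\Gamma$ consists of a $G$-torsor for each vertex and an isomorphism for each edge. Trivializing the torsors gives
\begin{equation}
\Loc_G(\Gamma)\cong[G^E/G^V],
\label{eq:graph}
\end{equation}
naturally in $\Gamma$. The holonomy $a$ along an edge from $v$ to $v'$ transforms as $a\mapsto g_v^{-1}ag_{v'}$.

\subsection{Interval}

The interval $I$, with vertices $0$ and $1$, corresponds to the pair $(G,G^2)$. An element $(x_0,x_1)\in\fg\oplus\fg$ generates the vector field $ax_1-x_0a$, so
\begin{equation}
\iota\theta=x_1-a^{-1}x_0a,\qquad\iota\otheta=ax_1a^{-1}-x_0.
\label{eq:contraction}
\end{equation}
Define
\[\lambda=-\tfrac12(\otheta,x_0)-\tfrac12(\theta,x_1),\qquad\omega_1=\tfrac1{12}(\theta,[\theta,\theta]),\qquad\eta=\lambda+\omega_1.\]
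The action of $(g_0,g_1)$ conjugates $\otheta$ by $g_0$ and $\theta$ by $g_1$. Thus $\eta$ is invariant and defines an element of degree 3 in $\Car(G,G^2)$.

\begin{lm}
We have $\D\eta=q(x_1)-q(x_0)$.
\label{lm:edge}
\end{lm}
\begin{proof}
The Jacobi identity gives $\ddr\omega_1=-\frac18(\theta,[\theta,[\theta,\theta]])=0$. The Maurer--Cartan equations, \eqref{eq:contraction} and the invariance of the pairing give
\begin{align*}
\ddr\lambda&=\tfrac14(x_1,[\theta,\theta])-\tfrac14(x_0,[\otheta,\otheta])=\tfrac14(\iota\theta,[\theta,\theta])=\iota\omega_1,\\
-\iota\lambda&=\tfrac12(ax_1a^{-1}-x_0,x_0)+\tfrac12(x_1-a^{-1}x_0a,x_1)=q(x_1)-q(x_0).
\end{align*}
The claim follows, as $\D\eta=\ddr\omega_1+(\ddr\lambda-\iota\omega_1)-\iota\lambda$.
\end{proof}

\subsection{Circle}

The circle, with one vertex and one edge, corresponds to the pair $(G,G)$ with the conjugation action. Let $j\colon(G,G)\to(G,G^2)$ be the identity on the scheme and the diagonal on the group. Pullback along $j$ sets $x_0=x_1=x$, so
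\[\omega:=j^*\eta=\omega_0+\omega_1,\qquad\omega_0(x)=-\tfrac12(\theta+\otheta,x).\]
By Lemma \ref{lm:edge}, $\omega$ is a cocycle. We restore the variable $u$ in the statement of the main theorem.

\begin{thm}[Safronov]
For every $q\in\Sym^2(\fg^*)^G$, the transgression of $q$ along
\[[G/G]\xleftarrow{\ p\ }[G/G]\times S^1_\B\xrightarrow{\ \ev\ }\B G\]
is equivalent, as a closed two-form of degree 1 on $[G/G]$, to
\[\omega_0+u\omega_1=-\frac12(\theta+\otheta,-)+\frac u{12}(\theta,[\theta,\theta]).\]
In particular, its underlying two-form is $\omega_0$.
\label{thm:main}
\end{thm}
\begin{proof}
Consider the diagram $\pt\rightrightarrows I\to S^1$ which glues the ends of the interval. By \eqref{eq:graph}, applying $\Loc_G$ to it gives the quotient stacks of the diagram of pairs
\[
\xymatrix{
(\pt,G) & (G,G^2)\ar@<-0.5ex>_-{s_0}[l]\ar@<0.5ex>^-{s_1}[l] & (G,G)\ar_-{j}[l]
},\qquad s_0j=s_1j,
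\]
where $s_0$ and $s_1$ are the projections. By Lemma \ref{lm:cartan} we may replace $\cF$ by $\Car$ on this whole diagram, including the equality $s_0j=s_1j$.

The map $t_I$ is a path from $s_0^*q$ to $s_1^*q$. It is therefore represented by an element $\tau\in\Car(G,G^2)$ of degree 3 with
\[\D\tau=q(x_1)-q(x_0).\]
By naturality of $t$, the loop $t_{S^1}$ is the image of this path under $j^*$. So the transgression is the class of $j^*\tau$.

By Lemma \ref{lm:edge}, $\tau-\eta$ is a cocycle. Since $I$ is contractible, $[G/G^2]\cong\B G$, and \eqref{eq:BG} gives $\mH^3\Car(G,G^2)=0$. Hence $\tau-\eta$ is exact, and $j^*\tau$ is cohomologous to $j^*\eta=\omega$.
\end{proof}

\section{Lagrangian structures from surfaces}

Let $\Sigma$ be a compact oriented surface. Applying \eqref{eq:chains} to the fundamental class of $(\Sigma,\partial\Sigma)$ gives a closed two-form of degree 1 on $\Loc_G(\partial\Sigma)$ and a primitive of its pullback to $\Loc_G(\Sigma)$. If $q$ is nondegenerate, the form is symplectic \cite[Theorem 2.5]{PTVV} and the primitive is a Lagrangian structure on the restriction map \cite[Sections 2 and 3]{Ca}. These are the AKSZ structures. We now compute them by the same method, one dimension higher.

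\subsection{Triangle}

Label the edges $01$, $12$, $02$ of a triangle by $a$, $b$, $ab$. This gives a pair $(G^2,G^3)$. Let $\eta_{01},\eta_{12},\eta_{02}\in\Car(G^2,G^3)$ be the pullbacks of $\eta$ from the three edges. Put $\alpha=a^*\theta$, $\beta=b^*\otheta$ and
\[\phi=\phi(a,b)=-\tfrac12(\alpha,\beta).\]
The action conjugates both $\alpha$ and $\beta$ by $g_1$, so $\phi$ is $G^3$-invariant.

\begin{lm}
We have $\D\phi=\eta_{02}-\eta_{01}-\eta_{12}$.
\label{lm:triangle}
\end{lm}
\begin{proof}
We use $(ab)^*\theta=b^{-1}(\alpha+\beta)b$ and $(ab)^*\otheta=a(\alpha+\beta)a^{-1}$. The three-form part of the right-hand side is
\[\tfrac14([\alpha,\alpha],\beta)+\tfrac14(\alpha,[\beta,\beta])=\ddr\phi.\]
Write $y=a^{-1}x_0a$ and $z=bx_2b^{-1}$, so that $\iota\alpha=x_1-y$ and $\iota\beta=z-x_1$. The one-form part is
\[-\tfrac12(\alpha+\beta,y+z)+\tfrac12(\alpha,y+x_1)+\tfrac12(\beta,x_1+z)=\tfrac12(\iota\alpha,\beta)-\tfrac12(\alpha,\iota\beta),\]
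which is $-\iota\phi$.
\end{proof}

\subsection{Triangulated surfaces}

Let $\cM$ be the category of finite semisimplicial sets of dimension at most 2 which collapse to a graph. This means that all triangles can be removed one at a time, each together with an edge occurring exactly once among the sides of the triangles still present. The category $\cM$ contains $\Delta^0$, $\Delta^1$, $\Delta^2$ and all triangulated compact surfaces without closed components.

For $M\in\cM$ with vertex set $V$, let $R(M)$ be the scheme of labelings of the edges by elements of $G$ such that $a_{01}a_{12}=a_{02}$ on each triangle. Such a labeling defines a local system, which gives a natural map
\[[R(M)/G^V]\longrightarrow\Loc_G(M).\]
A collapse changes neither $R(M)$ nor $\Loc_G(M)$. So $R(M)$ is a power of $G$, and the map is an equivalence by \eqref{eq:graph}. Write $\Car(M)=\Car(R(M),G^V)$. By Lemma \ref{lm:cartan}, transgression is a natural transformation $t\colon\Ch\to\Car[4]$ of functors from $\cM$ to the $\infty$-category of complexes.

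Define a second natural transformation $T\colon\Ch\to\Car[4]$ on vertices $v$, edges $e$ and triangles $\sigma$ by
\[T(v)=q(x_v),\qquad T(e)=\eta_e,\qquad T(\sigma)=-\phi(a_{01},a_{12}),\]
where $\eta_e$ is the pullback of $\eta$ from the edge $e$ and $a_{01},a_{12}$ are the labels of the sides of $\sigma$. Lemmas \ref{lm:edge} and \ref{lm:triangle} say exactly that $T$ is a chain map. Such sums over triangles are familiar from the finite-dimensional constructions of the symplectic form on character varieties; see \cite{We}, \cite{Je} and the exposition in \cite{Me25}.

\begin{thm}
The natural transformations $t$ and $T$ are homotopic.
\label{thm:surfaces}
\end{thm}
\begin{proof}
Every $M$ is the homotopy colimit of its simplices. Thus $\Ch$ is the left Kan extension of its restriction to the full subcategory on $\Delta^0,\Delta^1,\Delta^2$, and it suffices to compare $t$ and $T$ there. The complexes $\Ch(\Delta^n)$ lie in degrees $\leq0$. Since $\Loc_G(\Delta^n)\cong\B G$, the cohomology of $\Car(\Delta^n)[4]$ lies in degrees $\geq0$ by \eqref{eq:BG}. A map between two such diagrams is determined, up to a contractible choice, by its effect on $\mH^0$. Finally, $\mH^0\Ch(\Delta^n)$ is spanned by any vertex $v$, and both $t$ and $T$ send $v$ to $q(x_v)$.
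\end{proof}

The homotopy is natural, so it is compatible with any morphism in $\cM$ which models $\partial\Sigma\to\Sigma$. Model each boundary circle by a single edge. Then the homotopy identifies the form on each factor $[G/G]$ with $\omega$, taken with the sign given by the orientation. At the same time it identifies the Lagrangian structure with $T(c)$, where $c$ is the fundamental chain of $\Sigma$.

\subsection{Disk}

No triangulation is needed here. The form $\omega$ pulls back to zero along the inclusion of the unit $[\pt/G]\to[G/G]$. By \eqref{eq:BG}, the space of primitives of zero is contractible, so the Lagrangian structure is the zero two-form.

\subsection{Fusion}

The pair of pants is modeled by a triangle $\sigma$ with its vertices identified, the three boundary circles mapping to the three edges. Take $c=-\sigma$, so that the edge $02$ is the outgoing boundary. Theorem \ref{thm:surfaces} shows that the Lagrangian structure on
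\[[G/G]\xleftarrow{\ m\ }[(G\times G)/G]\xrightarrow{(p_1,p_2)}[G/G]\times[G/G]\]
is
\[T(c)=\phi=-\tfrac12(p_1^*\theta,p_2^*\otheta),\qquad\D\phi=m^*\omega-p_1^*\omega-p_2^*\omega.\]
This is \cite[Theorem 5.3]{Sa16}.

The two-form $\varpi$ of a quasi-Hamiltonian space with moment map $\mu$ is normalized in \cite{AMM} by $\D\varpi=-\mu^*\omega$, so it is the negative of our primitive. Given two moment maps $\mu_1,\mu_2$, composition with the correspondence above therefore replaces $\varpi$ by
\[\varpi-\phi(\mu_1,\mu_2)=\varpi+\tfrac12(\mu_1^*\theta,\mu_2^*\otheta),\]
which is the fusion rule of \cite{AMM}.

\subsection{Punctured torus}

Take one vertex and five edges, labeled $a$, $b$, $ab$, $ba$ and $\mu=aba^{-1}b^{-1}$. Attach triangles $\sigma_1,\sigma_2,\sigma_3$ whose labels $(a_{01},a_{12})$ are $(a,b)$, $(b,a)$ and $(\mu,ba)$. The result is a punctured torus with boundary $\mu$ and fundamental chain $c=-\sigma_1+\sigma_2+\sigma_3$. Its quasi-Hamiltonian two-form is thus
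\[\varpi=-T(c)=-\phi(a,b)+\phi(b,a)+\phi(\mu,ba).\]
For any $G$-valued maps $f,g$ we have $(fg^{-1})^*\theta=g(f^*\theta-g^*\theta)g^{-1}$ and $(g^*\theta,g^*\theta)=0$. Hence
\[\phi(fg^{-1},g)=-\tfrac12(f^*\theta,g^*\theta)=\tfrac12(f^*\theta,(g^{-1})^*\otheta).\]
Taking $f=ab$ and $g=ba$, we obtain
\[\varpi=\tfrac12(a^*\theta,b^*\otheta)+\tfrac12(a^*\otheta,b^*\theta)+\tfrac12\big((ab)^*\theta,(a^{-1}b^{-1})^*\otheta\big).\]
This is the form of \cite{AMM} on the internally fused double, denoted $h_0$ in \cite[Section 5.5]{Sa16}.

\end{document}
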